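\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CN}{\mathcal C_N}
\newcommand{\ly}{\langle y\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\bf\Large Blowup solutions for Liouville systems\\[2pt] with arbitrary coefficient functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small We construct $N$-bubble solutions of the Liouville system
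\[
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_M h_je^{u_j}}-1\Big)
\]
on a closed surface. Let $\kappa$ be the sum of the entries of $(a_{ij})^{-1}$. If $\kappa\neq0$, such solutions exist for every $N$, every admissible limit parameter and all positive $h_j\in C^1$. The compatibility, non-degeneracy and non-vanishing conditions of Cheng, Li and Zhang are not needed. The bubbles exchange masses of order $1/|\ln\eps|$, and we compute the resulting term of order $1/\ln^2\eps$ in the distance to the critical hypersurface. If $\kappa=0$, we construct solutions whose bubbles have different limit masses, and we show by an example that unconditional existence can fail.}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected surface of area one. This article concerns solutions $u=(u_1,\dots,u_n)$ of
\begin{equation}\label{main}
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_M h_je^{u_j}}-1\Big),\qquad i=1,\dots,n,
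\end{equation}
where $\rho_j>0$ and $h_j\in C^1(M)$ is positive. On $A=(a_{ij})$ we always assume
\[
\mathcal H_1:\quad A\text{ is symmetric, irreducible and invertible, and } a_{ij}\ge0 .
\]
For $n=1$ this is the mean field equation. For $n\ge2$ the system appears in models of vortices and of chemotaxis with several species. The masses of its entire solutions then fill a hypersurface, so each bubble has $n-1$ parameters besides its center and its scale. Our construction lets these parameters vary independently from one bubble to another.

\subsection{Profile of Blowup Solutions}

Put $\one=(1,\dots,1)$ and, for $\sigma\in\R^n$,
\[
\Lambda(\sigma)=4\,\one\cdot\sigma-\sigma\cdot A\sigma,\qquad \nu(\sigma)=A\sigma-2\,\one,\qquad \kappa=\one\cdot A^{-1}\one .
\]
These quantities satisfy
\begin{equation}\label{alg}
\nabla\Lambda=-2\nu,\qquad \nu\cdot A^{-1}\nu=4\kappa-\Lambda,\qquad \sigma\cdot\nu=2\,\one\cdot\sigma-\Lambda .
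\end{equation}
Let $\Lambda_J(\sigma)$ be the value of $\Lambda$ after the entries of $\sigma$ outside $J$ are replaced by zero. The set of \emph{admissible masses} is
\[
\Pi=\{\sigma\in(0,\infty)^n:\ \Lambda(\sigma)=0,\ \Lambda_J(\sigma)>0\text{ for }\emptyset\ne J\subsetneq\{1,\dots,n\}\}.
\]
Each $\sigma\in\Pi$ determines a radial entire solution $v(\cdot\,;\sigma)$, recalled in Subsection \ref{limit}. Let $\CN$ be the space of $N$-tuples of distinct points of $M$.

\begin{definition}
Let $u^k$ solve \eqref{main} with parameter $\rho^k$, and put $\mu_i^k=\rho^k_ih_ie^{u_i^k}/\int_Mh_ie^{u_i^k}$. We call $u^k$ an \emph{$N$-bubble sequence} with limit $(p,\bs)\in\CN\times\Pi^N$, $\bs=(\sigma^1,\dots,\sigma^N)$, if
\begin{itemize}
\item[(1)] $\mu^k\to2\pi\sum_t\sigma^t\delta_{p_t}$ in the sense of measures;
\item[(2)] there are $p_t^k\to p_t$ and $\eps_t^k=e^{-L_t^k}\to0$ such that, in normalized isothermal coordinates centered at $p_t^k$, we have $(\eps_t^k)^2\mu^k(\eps_t^ky)\to e^{v(y;\sigma^t)}$ locally uniformly.
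\end{itemize}
A family of solutions is an \emph{$N$-bubble family} if every sequence in it whose index tends to the stated limit has an $N$-bubble subsequence.
\end{definition}

We fix $N\ge1$ and $\sigma^*\in\Pi$, and write
\[
\rho^*=2\pi N\sigma^*,\qquad \nu^*=\nu(\sigma^*),\qquad \zeta=A^{-1}\nu^* .
\]
Let $G$ be the Green's function of $M$ with zero mean. For $p\in\CN$ put $G_{tl}=G(p_t,p_l)$ if $t\ne l$, and $G_{tt}=\lim_{x\to p_t}\big(G(x,p_t)+\frac1{2\pi}\ln\dist(x,p_t)\big)$. Define
\begin{align*}
H^t(p,\bs)&=\ln h(p_t)+2\pi\sum_lG_{tl}\,A\sigma^l\in\R^n,\\
F(p,\bs)&=\sum_t\sigma^t\cdot\ln h(p_t)+\pi\sum_{t,l}G_{tl}\,\sigma^t\cdot A\sigma^l .
\end{align*}
We write $H^t(p)$ and $F(p)$ when every $\sigma^t$ equals $\sigma^*$.

Much of the blowup analysis of \eqref{main} uses the following condition on $A^{-1}=(a^{ij})$:
\[
\mathcal H_2:\quad a^{ii}\le0,\qquad a^{ij}\ge0\ \ (i\ne j),\qquad \textstyle\sum_ja^{ij}\ge0 .
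\]
Under $\mathcal H_2$, Lin and Zhang \cite{LZ10,LZ11} showed that blowup occurs only at the hypersurfaces $2\pi N\Pi$ and computed the degree between them. They obtained sharp estimates for one bubble in \cite{LZ13}. Several bubbles were studied by Huang and Zhang \cite{HZ} and by Gu and Zhang \cite{GZ}. That work led to the \emph{compatibility condition}
\begin{equation}\tag{C}\label{C}
H^t(p)-H^l(p)\in\R\nu^*\qquad\text{for all }t,l,
\end{equation}
which adds $(n-1)(N-1)$ equations to $\nabla F(p)=0$. Recently Ahmedou, Fey, Hu and Zhang \cite{AFHZ1,AFHZ2} studied the resonant problem under $\mathcal H_2$. For Morse $F$ they obtain \eqref{C} for blowup sequences at $\rho^*$, and for suitable sequences from the side $\Lambda(\rho/2\pi N)>0$.

Solutions with one bubble were constructed by Huang \cite{Huang}. The closest result to ours is the main theorem of Cheng, Li and Zhang \cite{CLZ}; see \cite{CLZ2} for local uniqueness. On a flat torus, it produces $N$-bubble solutions at a critical point $p$ of $F$ under three conditions: $p$ is non-degenerate, $p$ satisfies \eqref{C}, and a certain weighted sum of quantities $D_{i,t}$ or $L_{i,t}$ does not vanish. For $n,N\ge2$ and generic $h$, no critical point satisfies \eqref{C} (Lemma \ref{generic}).

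\subsection{Statement of Main Results}

A compact set $\mathcal K$ of critical points of a function $f$ is \emph{stable} if, for every neighborhood $U$ of $\mathcal K$, each $C^1$ function whose gradient is uniformly close enough to $\nabla f$ on $U$ has a critical point in $U$. Non-degenerate critical points are stable. So is a non-empty compact set consisting of all global minimizers. Let $\operatorname{cat}_N(M)$ be the Lusternik--Schnirelmann category of $\CN$ modulo permutations, normalized so that a point has category one.

\begin{theorem}\label{T1}
Assume $\mathcal H_1$, and let $\kappa\ne0$ or $N=1$. For every $\sigma^*\in\Pi$ and all positive $h_1,\dots,h_n\in C^1(M)$ there is an $N$-bubble family $(u_T,\rho_T)$ of solutions of \eqref{main}, defined for all large $T$, such that
\[
\rho_T\in\R\rho^*,\qquad\rho_T\to\rho^*,\qquad L_t=T+O(1)\qquad\text{as }T\to\infty,
\]
and every limit mass is $\sigma^*$. More precisely:
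\begin{itemize}
\item[(1)] For each stable critical set $\mathcal K$ of $F$ there is such a family whose limit configurations lie in $\mathcal K$.
\item[(2)] There are at least $\operatorname{cat}_N(M)$ such families, pairwise different for each large $T$.
\end{itemize}
\end{theorem}

The condition $\kappa\neq0$ holds under $\mathcal H_2$, and also whenever $A$ is positive definite.

The next theorem describes what replaces \eqref{C}. Let $\kappa\ne0$ and $\bar H=\frac1N\sum_tH^t(p)$. Since $\nu^*\cdot\zeta=4\kappa\neq0$, there are unique vectors $\eta^t(p)$ with
\begin{equation}\label{eta}
A\eta^t+H^t(p)-\bar H\in\R\nu^*,\qquad\nu^*\cdot\eta^t=0 .
\end{equation}
They all vanish if and only if \eqref{C} holds. Put
\[
Q(p)=\frac1N\sum_t\eta^t(p)\cdot A\eta^t(p).
\]

\begin{theorem}\label{T2}
Assume $\mathcal H_1$ and $\kappa\ne0$.
\begin{itemize}
\item[(1)] Every $N$-bubble sequence with $\rho^k\to\rho^*$ has $\sigma^t=\sigma^*$, $\nabla F(p)=0$ and $L_t^k-L_1^k=O(1)$. If $2\pi\sigma^{t,k}$ is the mass of $\mu^k$ in a small fixed disk about $p_t$, then
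\[
L_1^k\Big(\sigma^{t,k}-\frac{\rho^k}{2\pi N}\Big)\to\eta^t(p),\qquad (L_1^k)^2\,\Lambda\Big(\frac{\rho^k}{2\pi N}\Big)\to Q(p).
\]
\item[(2)] Suppose that $Q$ has a constant non-zero sign on a stable critical set $\mathcal K$ of $F$. Then \eqref{main} has a solution for every $\rho$ near $\rho^*$ such that $\Lambda(\rho/2\pi N)$ has that sign. As $\rho\to\rho^*$, these solutions form an $N$-bubble family with limit configurations in $\mathcal K$.
\item[(3)] Assume also $\mathcal H_2$ and $N\ge2$. Then $Q\le0$, with equality exactly where \eqref{C} holds. For $h$ in a $C^1$-open and dense set, $Q<0$ at every critical point of $F$. For such $h$, every $\rho$ near $\rho^*$ with $\Lambda(\rho/2\pi N)<0$ has at least $\operatorname{cat}_N(M)$ solutions, distinct modulo constants, and these form an $N$-bubble family as $\rho\to\rho^*$.
\end{itemize}
\end{theorem}

For example, let $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma^*=(4,4)$, $N=2$ and $h=(e^f,e^{-f})$. Then $F$ does not depend on $f$, and $Q(p)=-\frac12(f(p_1)-f(p_2))^2$.

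If $\kappa=0$, then $\nu(\sigma^*+a\zeta)=(1+a)\nu^*$ and \eqref{alg} show that $\Lambda$ vanishes on the line $\sigma^*+\R\zeta$. In this case define
\begin{gather*}
\Theta=\Big\{s\in\R^N:\ \sum_ts_t=0,\ \ \sigma^*+s_t\zeta\in\Pi\text{ for all }t\Big\},\qquad\bs(s)=(\sigma^*+s_t\zeta)_t,\\
\mathcal F(p,s)=F(p,\bs(s))-\sum_tE(s_t),\qquad E'(a)=\zeta\cdot I(\sigma^*+a\zeta).
\end{gather*}
Here $I(\sigma)$ is the constant term of $v(\cdot\,;\sigma)$ at infinity; see \eqref{int}.

\begin{theorem}\label{T3}
Assume $\mathcal H_1$, $\kappa=0$ and $N\ge2$.
\begin{itemize}
\item[(1)] Every $N$-bubble sequence with $\rho^k\to\rho^*$ has limit $(p,\bs(s))$ for a critical point $(p,s)$ of $\mathcal F$ on $\CN\times\Theta$, and $L_t^k/L_l^k\to(1+s_l)/(1+s_t)$. Conversely, for each stable critical set of $\mathcal F$ there is an $N$-bubble family with $\rho\to\rho^*$ whose limits lie in that set.
\item[(2)] Every $(p,s)\in\CN\times\Theta$ occurs as such a limit for some smooth $h$. For $h$ in a $C^1$-open and dense set, equal masses $(s=0)$ do not occur.
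\item[(3)] For the matrix
\begin{equation}\label{exA}
A=\begin{pmatrix}4&1&0\\1&1&6\\0&6&23\end{pmatrix}
\end{equation}
there are $\sigma^*\in\Pi$ and smooth positive $h$ such that no $N$-bubble sequence has $\rho^k\to\rho^*$.
\end{itemize}
\end{theorem}

By (2), for $N\ge2$ the conclusion of Theorem \ref{T1} holds for all $h$ if and only if $\kappa\ne0$. By (3), this hypothesis cannot be removed even if unequal masses are allowed.

\begin{remark}
Admissibility of $\sigma^*$ is implicit in \cite{CLZ}, whose ansatz is built from $v(\cdot\,;\sigma^*)$. For $\kappa\neq0$, Theorem \ref{T1} therefore contains the existence statement of \cite{CLZ}. We do not compute the terms of polynomial order in $\eps$ that are studied there when \eqref{C} holds. For $\kappa=0$ and $N\ge2$, the hypotheses of \cite{CLZ} make $(p,0)$ a critical point of $\mathcal F$, but our proof requires stability in $(p,s)$ jointly.
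\end{remark}

\begin{remark}
Take a smooth $h$ as in Theorem \ref{T2}(3). The solutions of Theorem \ref{T1} then approach $\rho^*$ along a ray from the side $\Lambda<0$. They violate \eqref{C}, their local masses differ at order $1/|\ln\eps|$, and $\Lambda(\rho/2\pi N)$ has order $1/\ln^2\eps$. Hence Theorems 1.2--1.4 and 1.6 of \cite{HZ} (arXiv numbering), and the estimates $(SE_2)$, $(SE_3)$ recalled in \cite{CLZ}, do not hold for all blowup sequences on that side. There is no conflict with the results of \cite{AFHZ1} for $\Lambda\ge0$.

In Theorem \ref{T2}(1), the new assertions are the two limits. The equality of the limit masses, the location of the points and the comparison of heights go back to \cite{LZ10,LZ11,LZ13,HZ}. Under $\mathcal H_2$ and for genus at least two, the existence of some unbounded sequence with $\rho^k\to\rho^*$ also follows from the jump of the degree in \cite{LZ11}. On a torus the degree does not jump.
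\end{remark}

We use a variational Lyapunov--Schmidt reduction, as was done for one equation in \cite{DKM,EGP,EF}. The proof has three ingredients. First, the masses and scales are chosen to solve the matching conditions exactly, which leaves an error that is a positive power of $\eps$. Second, the linearized operator is inverted with a loss of a power of $|\ln\eps|$, because its radial modes reproduce the linearized matching conditions. Third, the gradient of the reduced function is read off from a Pohozaev identity, so the energy need not be expanded.

\subsection{Notations}
\begin{itemize}
\item Components are indexed by $i,j$ and bubbles by $t,l$. Products such as $he^w$, and inequalities between vectors, are componentwise.
\item $\ly=1+|y|$, $G_0(y)=-\frac1{2\pi}\ln|y|$ and $G\mu=\int_MG(\cdot,x')\mu(x')$.
\item $z_t$ is an isothermal coordinate centered at $p_t$, with $g=e^{\omega(z)}|dz|^2$ and $\omega(0)=0$. We take the standard charts of a conformal metric of constant curvature, rescaled. They are determined up to $O(2)$ and locally depend smoothly on the center. In such a chart $G=G_0(z-z')+\gamma(z,z')$ with $\gamma$ smooth.
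\item $\chi:[0,\infty)\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We fix $\delta<1/6$ so that the disks $|z_t|<6\delta$ are disjoint. We put $\chi_t=\chi(|z_t|/\delta)$ and $\beta_t=\chi_t+\frac1N(1-\sum_l\chi_l)$, so that $\sum_t\beta_t=1$.
\item $C$ and $\alpha$ are positive constants that may change from line to line. The symbol $O_*$ means $O(e^{-\alpha T})$.
\end{itemize}

\section{Lyapunov--Schmidt Reduction}

\subsection{The Limit System}\label{limit}

The limit system is
\begin{equation}\label{entire}
-\Delta v=Ae^v\ \text{ in }\R^2,\qquad \sigma=\frac1{2\pi}\int_{\R^2}e^v<\infty .
\end{equation}

\begin{theorem}[\cite{CSW,LZ10}; see also {\cite[Section 2]{LZ11}}]
Under $\mathcal H_1$, problem \eqref{entire} is solvable if and only if $\sigma\in\Pi$. The solution is radial about some point and is unique up to translation and dilation. Moreover $\nu(\sigma)>0$ and $v=-A\sigma\ln|y|+O(1)$ at infinity.
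\end{theorem}

Let $v(\cdot\,;\sigma)$ be the solution that is radial about $0$ and has $v_1(0)=0$. There is $I(\sigma)\in\R^n$ with
\begin{equation}\label{int}
v=I(\sigma)+A\,G_0*e^v .
\end{equation}
In the variable $x=\ln|y|$ put $f=|y|^2e^v$ and $S(x)=\int_{-\infty}^xf$. Then
\begin{equation}\label{ode}
(\ln f)'=2\,\one-AS,\qquad \ln f=I-x\nu+o(1)\quad\text{as }x\to+\infty .
\end{equation}
The following non-degeneracy property is due to Lin and Zhang \cite{LZ10,LZ13}. We prove it in the form we need. Note that the radial solutions of the linearized system form an $n$-dimensional space and grow at most logarithmically. All of them will be used.

\begin{lemma}\label{kernel}
Let $-\Delta\phi=A(e^v\phi)$ in $\R^2$ and $|\phi|\le C\ly^\tau$, where $0<\tau<\min\{1,\nu_1,\dots,\nu_n\}$.
\begin{itemize}
\item[(1)] $\phi$ is the sum of a radial solution and $a\cdot\nabla v$ for some $a\in\R^2$.
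\item[(2)] If $\phi$ is radial and $\int e^{v_i}\phi_i=0$ for all $i$, then $\phi$ is a multiple of $y\cdot\nabla v+2\,\one$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A Fourier coefficient $\varphi(x)$ of order $k\ge1$ solves $-\varphi''+k^2\varphi=A(f\varphi)$. By the growth bound, $\varphi=g_k*A(f\varphi)$ with $g_k=e^{-k|x|}/2k$. The positive function $\psi=-\partial_rv$ satisfies this equation with $k=1$. Therefore
\[
\int f\psi\cdot|\varphi|\le\int f\psi\cdot g_k*A(f|\varphi|)=\int f|\varphi|\cdot g_k*A(f\psi)\le\int f|\varphi|\cdot\psi .
\]
For $k\ge2$ the last inequality is strict unless $\varphi=0$. For $k=1$ we get $|\varphi|=g_1*A(f|\varphi|)$. By irreducibility, $\varphi$ then vanishes identically if one component vanishes at one point. Applying this to $\varphi-a\psi$ for a suitable number $a$ gives $\varphi=a\psi$.

(2) Put $\xi_i=f_i^{-1}\int_{-\infty}^xf_i\phi_i$. The hypothesis implies that $\phi$, $\xi$ and $\xi'$ are bounded. We have $\phi_i=\xi_i'+(\ln f_i)'\xi_i$ and $\phi'=-A(f\xi)$. Together with \eqref{ode} this gives $(f_i\xi_i')'=\sum_ja_{ij}f_if_j(\xi_i-\xi_j)$. Multiplying by $\xi_i$, summing and integrating, we obtain
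\[
\sum_i\int f_i(\xi_i')^2+\frac12\sum_{i,j}a_{ij}\int f_if_j(\xi_i-\xi_j)^2=0 .
\]
So all $\xi_i$ equal one constant, and $\phi$ is a multiple of $(\ln f)'$.
\end{proof}

If $AS>2\,\one$ at one point, then $f$ decays exponentially beyond it, locally uniformly in the initial value $v(0)$. Thus finite mass is an open condition on $v(0)$. The derivatives of $v$ with respect to $v(0)$ grow at most logarithmically, and $\sigma$ and $I$ are smooth in $v(0)$. By Lemma \ref{kernel}(2), the kernel of the differential of $v(0)\mapsto\sigma$ is $\R\one$. The inverse function theorem now shows that $v(\cdot\,;\sigma)$ and $I(\sigma)$ depend smoothly on $\sigma\in\Pi$.

We shall use the function $Z(y)=\chi(|y|)\,y$. Since $v$ is radially decreasing, integration by parts gives
\begin{equation}\label{D}
\int_{\R^2}(\one\cdot e^v)\,\nabla Z=D(\sigma)\,\mathrm{Id}\qquad\text{with }D(\sigma)>0 .
\end{equation}

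\subsection{The Parameters of the Approximate Solutions}

If $\kappa\ne0$, we set $\Theta=\{0\}$ and $\mathcal F=F$. In all cases $(p,s)$ ranges over a fixed relatively compact open subset of $\CN\times\Theta$, and all estimates are uniform on it. We write $\theta_t=1+s_t$, which is positive because $\nu>0$ on $\Pi$.

A bubble at $p_t$ with mass $\sigma^t\in\Pi$ and scale $\eps_t=e^{-L_t}$ will require the mean value of the solution to be
\[
B^t=I(\sigma^t)-L_t\,\nu(\sigma^t)-H^t(p,\bs).
\]
We determine $(\bs,\mathbf L)\in\Pi^N\times\R^N$ from the $nN$ equations
\begin{equation}\label{bal}
\bs-\bs_0\in V,\qquad (B^t-c^0)_t\in V^\perp .
\end{equation}
The subspace $V\subset(\R^n)^N$ and the data $\bs_0$, $c^0$ are chosen in one of three ways.
\begin{itemize}
\item[(a)] $\kappa\ne0$. Here $V=\{\sum_tx^t\in\R\sigma^*\}$, $\sigma_0^t=\sigma^*$, $c^0=-T\nu^*$, and $T\to\infty$.
\item[(b)] $\kappa=0$. Here $V=\{\sum_tx^t\in\R\sigma^*,\ \one\cdot x^1=\dots=\one\cdot x^N\}$, $\sigma_0^t=\sigma^*+s_t\zeta$, $c^0=-T\nu^*$, and $T\to\infty$.
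\item[(c)] $\kappa\ne0$ and $\rho$ is prescribed. Here $V=\{\sum_tx^t=0\}$, $\sigma_0^t=\rho/2\pi N$ and $c^0=0$. We assume that $Q$ has a constant non-zero sign on the closure of the parameter set. We let $\rho\to\rho^*$ with $\Lambda(\rho/2\pi N)$ of that sign, and put $T=|\Lambda(\rho/2\pi N)|^{-1/2}$.
\end{itemize}
The elements of $V^\perp$ have the form
\begin{equation}\label{perp}
(c+\lambda_t\one)_t,\qquad\textstyle\sum_t\lambda_t=0,
\end{equation}
where $\lambda=0$ in (a) and (c), and $\sigma^*\cdot c=0$ in (a) and (b). In case (b) we also have $\nu^*\cdot\zeta=0$ and $\one\cdot\zeta=\one\cdot\sigma^*>0$.

A variation $\dot\sigma^t\in T_{\sigma^t}\Pi$, $\dot L_t\in\R$ changes $B^t$ by
\begin{equation}\label{Bdot}
\dot B^t=I'(\sigma^t)\dot\sigma^t-\dot L_t\,\nu(\sigma^t)-L_tA\dot\sigma^t-2\pi\sum_lG_{tl}A\dot\sigma^l .
\end{equation}
We also need the following identity for vectors $\sigma^t$ with mean $\bar\sigma$. A mass variance identity of this kind is used in \cite{AFHZ1}.
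\begin{equation}\label{var}
\Lambda(\bar\sigma)=\frac1N\sum_t\Lambda(\sigma^t)+\frac1N\sum_t(\sigma^t-\bar\sigma)\cdot A(\sigma^t-\bar\sigma).
\end{equation}

\begin{lemma}\label{param}
For large $T$ in cases {\rm(a)} and {\rm(b)}, and for $\rho$ near $\rho^*$ in case {\rm(c)}, system \eqref{bal} has a solution that is $C^1$ in $(p,s)$ and equivariant under permutations. It satisfies
\[
\sigma^t=\sigma^*+s_t\zeta+o(1),\qquad T/C\le L_t\le CT,\qquad|\nabla_{(p,s)}L_t|\le T^C,
\]
and, for all variations,
\begin{equation}\label{lin}
|\dot\bs|+|\dot{\mathbf L}|\le T^C\big(\dist(\dot\bs,V)+\dist((\dot B^t)_t,V^\perp)\big).
\end{equation}
In {\rm(a)} and {\rm(b)} we have $L_t=T/\theta_t+O(1)$. In {\rm(b)} we also have
\begin{equation}\label{zB}
\zeta\cdot(B^t-c^0)=\zeta\cdot\big(I(\sigma_0^t)-H^t(p,\bs_0)\big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1. Cases (a) and (b).} The tangent space of $\Pi$ at $\sigma_0^t$ is $(\nu^*)^\perp$, and $\sigma^*\cdot\nu^*>0$. Write $\Pi$ as a graph over this space in the direction $\sigma^*$, and set
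\[
\sigma^t=\sigma_0^t+\eta^t/T+O(|\eta^t|^2/T^2)\,\sigma^*,\qquad\nu^*\cdot\eta^t=0,\qquad L_t=T/\theta_t+\ell_t .
\]
Since $\nu(\sigma_0^t)=\theta_t\nu^*$,
\[
B^t-c^0=I(\sigma^t)-H^t(p,\bs)-\ell_t\,\nu(\sigma^t)-\theta_t^{-1}A\,T(\sigma^t-\sigma_0^t).
\]
Multiply the first equation of \eqref{bal} by $T$. The system for $(\eta,\ell)$ then extends smoothly to $1/T=0$, where it is affine:
\begin{equation}\label{aff}
(\eta^t)_t\in V,\qquad\big(I(\sigma_0^t)-H^t(p,\bs_0)-\ell_t\theta_t\nu^*-\theta_t^{-1}A\eta^t\big)_t\in V^\perp .
\end{equation}

We show that its linear part is injective. A solution of the homogeneous system has $\sum_t\eta^t\in\R\sigma^*\cap(\nu^*)^\perp=\{0\}$ and
\[
\ell_t\theta_t\nu^*+\theta_t^{-1}A\eta^t=c+\lambda_t\one .
\]
In case (b), the scalar product with $\zeta$ shows that $\lambda_t$ is independent of $t$. So $\lambda=0$ in both cases. Multiplying by $\theta_t$ and summing gives $c\in\R\nu^*$, and then $c=0$ because $\sigma^*\cdot c=0$. Hence $\eta^t=-\ell_t\theta_t^2\zeta$. In case (a), $0=\nu^*\cdot\eta^t=-4\kappa\ell_t$. In case (b), the numbers $\one\cdot\eta^t$ are equal and sum to zero, while $\one\cdot\zeta\ne0$. Thus $\ell=0$ and $\eta=0$ in both cases.

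The implicit function theorem gives a locally unique bounded solution $(\eta,\ell)$ that is $C^1$ in $(1/T,p,s)$, and the linearization at it has a bounded inverse. Undoing the scaling gives \eqref{lin}. The scalar product of the second expression in \eqref{aff} with $\zeta$ gives \eqref{zB}.

{\bf Step 2. Case (c).} Let $\hat\sigma\in\Pi$ be the point on the ray through $\rho$. Apply case (a) with $(\hat\sigma,\hat T)$ in place of $(\sigma^*,T)$. The mean $\bar\sigma$ of the resulting masses lies on this ray, and all $B^t$ are equal. For $\hat\sigma=\sigma^*$, subtracting the mean over $t$ in \eqref{aff} gives \eqref{eta}. So by \eqref{var},
\[
\Lambda(\bar\sigma)=\hat T^{-2}\,\tilde Q(1/\hat T,p,\hat\sigma),\qquad\tilde Q\in C^1,\qquad\tilde Q(0,p,\sigma^*)=Q(p).
\]
Hence $\partial_{\hat T}\Lambda(\bar\sigma)=-2\hat T^{-3}(Q(p)+o(1))$. The equation $\Lambda(\bar\sigma)=\Lambda(\rho/2\pi N)$ therefore has a unique large solution $\hat T=(|Q(p)|^{1/2}+o(1))T$. It is $C^1$ in $p$, with gradient $O(T)$. Since $\Lambda$ is strictly monotone along the ray near $\hat\sigma$, we get $\bar\sigma=\rho/2\pi N$.

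System (c) is system (a) with the additional unknown $\hat T$ and this additional equation. The Schur complement for $\hat T$ has size $T^{-3}$, so \eqref{lin} follows from case (a).
\end{proof}

\subsection{Estimates for the Approximate Solutions}

Take the parameters from Lemma \ref{param}, and fix $\tau\in(0,1/4)$ with $\nu(\sigma^t)>4\tau\one$ for all masses that occur. Near $p_t$ write $z=z_t$, $y=z/\eps_t$ and $v^t=v(\cdot\,;\sigma^t)$. Define
\[
\mu^0\,dv_g=\sum_t\chi_t\,e^{v^t(y)}dy,\qquad W=\sum_t\beta_tB^t+AG\mu^0,\qquad\varpi=1+\sum_t\chi_t\,\eps_t^{-2}\ly^{-2-\tau}.
\]
The weight $\varpi$ satisfies
\begin{equation}\label{weight}
|\mu^0|\le C\varpi,\qquad\int_M\varpi\le C,\qquad\sup_x\int_M|G(x,\cdot)|\,\varpi\le CT .
\end{equation}
For $\phi\in C(M)^n$, let $\phi^t$ be $\chi_t\phi$ regarded as a function of $y\in\R^2$, and let $q^t=\int e^{v^t}\phi^t\in\R^n$. We have $G_0(z-z')=G_0(y-y')+L_t/2\pi$ and $\int\chi_t|z|\,e^{v^t}dy=O_*$. Hence, for $|z_t|\le\delta$,
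\begin{equation}\label{green}
G(\mu^0\phi)=G_0*(e^{v^t}\phi^t)(y)+\frac{L_t}{2\pi}q^t+\sum_lG_{tl}\,q^l+\big(O(|z|)+O_*\big)\|\phi\|_\infty .
\end{equation}

\begin{lemma}\label{error}
$|he^W-\mu^0|\le Ce^{-\alpha T}\varpi$ on $M$.
\end{lemma}

\begin{proof}
Apply \eqref{green} with $\phi=\one$. Removing the cutoff from its right side costs $O(T\eps_l^{4\tau})=O_*$. By \eqref{int} and the definition of $B^t$,
\[
W=v^t(y)+2L_t\one-\ln h(p_t)+O(|z|)+O_*\qquad\text{for }|z_t|\le\delta .
\]
So $he^W=\mu^0(1+O(|z|)+O_*)$ there, and $|z|\le\eps_t^\tau\ly^\tau$ gives the estimate. Outside these disks, $G\mu^0=O(1)$ and every $B^t\le-\alpha T\one$. Both $he^W$ and $\mu^0$ are therefore $O_*$ there.
\end{proof}

\subsection{The Reduction Scheme}

Let $Z_t=Z(z_t/\eps_t)$. We look for $w\in C(M)^n$, $c^t\in\R^n$ and $b_t\in\R^2$ such that, with $\mu=he^w$,
\begin{equation}\label{proj}
\left\{\begin{aligned}
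&w=\sum_t\beta_tc^t+AG\mu+\sum_t(b_t\cdot Z_t)\one,\\
&\int_MZ_t\,(\one\cdot\mu)=0\quad\text{for all }t,\\
&\Big(\int_M\beta_t\mu\Big)_t-2\pi\bs_0\in V,\qquad(c^t-c^0)_t\in V^\perp .
\end{aligned}\right.
\end{equation}
Write $c^t-c^0=c+\lambda_t\one$ as in \eqref{perp}. If $b=0$ and $\lambda=0$, then $w$ is a classical solution of \eqref{main} with parameter $\int_M\mu$. This parameter lies in $\R\rho^*$ in cases (a) and (b), and equals the prescribed $\rho$ in case (c).

\begin{proposition}\label{red}
Problem \eqref{proj} has a solution with
\begin{equation}\label{close}
\|w-W\|_\infty+|c^t-B^t|=O_*,\qquad|\mu-\mu^0|\le Ce^{-\alpha T}\varpi .
\end{equation}
The map $(p,s)\mapsto w\in C(M)^n$ is $C^1$ and invariant under permutations.
\end{proposition}

\begin{proof}
Put $w=W+\phi$ and $c^t=B^t+d^t$ with $\mathbf d=(d^t)_t\in V^\perp$. Let $\pr$ be the orthogonal projection onto $V^\perp$. On $C(M)^n\times V^\perp\times\R^{2N}$ define
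\begin{equation}\label{L}
\begin{split}
\mathcal L(\phi,\mathbf d,b)=\Big(&\phi-AG(\mu^0\phi)-\sum_t\beta_td^t-\sum_t(b_t\cdot Z_t)\one,\\
&\pr\Big(\int\beta_t\mu^0\phi\Big)_t,\ \ \Big(\int Z_t\,\mu^0\cdot\phi\Big)_t\Big).
\end{split}
\end{equation}
By Theorem \ref{inv}, $\|\mathcal L^{-1}\|\le T^C$. Let $R(\phi)=he^{W+\phi}-\mu^0-\mu^0\phi$. By radial symmetry, $\int Z_t(\one\cdot\mu^0)=0$. In view of \eqref{bal}, problem \eqref{proj} is thus equivalent to
\[
\mathcal L(\phi,\mathbf d,b)=\Big(AGR,\ \ \pr\Big(2\pi\sigma^t-\int\beta_t(\mu^0+R)\Big)_t,\ \ -\Big(\int Z_t\,\one\cdot R\Big)_t\Big).
\]
Here $2\pi\sigma^t-\int\beta_t\mu^0=O_*$. For $\|\phi\|_\infty\le1$, Lemma \ref{error} gives
\[
|R(\phi)|\le C(e^{-\alpha T}+\|\phi\|_\infty^2)\varpi,\qquad|R'(\phi)|\le C(e^{-\alpha T}+\|\phi\|_\infty)\varpi .
\]
By \eqref{weight}, the contraction principle applies in the ball of radius $e^{-\alpha T/2}$. It yields a unique solution in this ball, and the linearization at that solution is invertible.

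Problem \eqref{proj} depends on $(p,s)$ only through $\beta_t$, $Z_t$ and $\bs_0$, which are $C^1$. The implicit function theorem and uniqueness give the $C^1$ dependence. Uniqueness also shows that $w$ is unaffected by permutations and by the $O(2)$ freedom in the charts.
\end{proof}

\section{Finite-dimensional Problems and Proofs of the Theorems}

\subsection{A Pohozaev Identity}

Suppose that $\mu=he^w$ and $w=\psi+AG\mu$ with $\psi\in C^1(M)^n$. Let $X$ be a smooth vector field. We expand $\sum_i\int\operatorname{div}(\mu_iX)=0$ and symmetrize the Green's term, as is done in chemotaxis \cite{SS}. This gives
\begin{equation}\label{poh}
P_X(\mu)+\int_M\mu\cdot X\psi=0,
\end{equation}
where
\[
P_X(\mu)=\int_M\mu\cdot\big(\one\operatorname{div}X+X\ln h\big)+\frac12\iint(X_x+X_{x'})G(x,x')\ \mu(x)\cdot A\mu(x').
\]
The kernel in the double integral is bounded, and it is continuous off the diagonal.

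\begin{lemma}\label{force}
Suppose that $\mu\to2\pi\sum_l\sigma^l\delta_{p_l}$ with $\sigma^l\in\Pi$. Let $X$ be supported in $|z_t|<\delta$ and equal to a constant vector $a$ in the coordinate $z_t$ near $p_t$. Then $P_X(\mu)\to2\pi\,a\cdot\nabla_{p_t}F(p,\bs)$.
\end{lemma}

\begin{proof}
Near $(p_t,p_t)$ the kernel equals $(\partial_a+\partial_a')\gamma$. It is therefore continuous at all atoms of the limit product measure. Since $\operatorname{div}X=\partial_a\omega$ near $p_t$, the limit is
\[
2\pi\sigma^t\cdot\partial_a\ln h+2\pi(\one\cdot\sigma^t)\,\partial_a\omega+2\pi^2\sigma^t\cdot A\sigma^t\,\partial_a[\gamma(z,z)]+4\pi^2\sum_{l\ne t}\sigma^t\cdot A\sigma^l\,\partial_aG(\cdot,p_l),
\]
evaluated at $p_t$. The value of $G_{tt}$ at the point with coordinate $z$ is $\gamma(z,z)+\omega(z)/4\pi$. Since $\sigma^t\cdot A\sigma^t=4\,\one\cdot\sigma^t$, the two middle terms add up to $2\pi^2\sigma^t\cdot A\sigma^t\,\partial_aG_{tt}$.
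\end{proof}

\subsection{A Finite-dimensional Problem}

With $\mu=\mu(p,s)$ from Proposition \ref{red}, define the $C^1$ function
\[
\Phi(p,s)=\int_M\mu\cdot\Big(\ln\frac\mu h-\one-c^0\Big)-\frac12\int_M\mu\cdot AG\mu .
\]

\begin{proposition}\label{reduced}
At every critical point of $\Phi$ we have $b=0$ and $\lambda=0$. Moreover $\nabla\Phi=-2\pi\nabla\mathcal F+o(1)$ uniformly.
\end{proposition}

\begin{proof}
{\bf Step 1. The gradient in terms of the multipliers.} A dot denotes the derivative along a unit vector $(\dot p,\dot s)$. By the first equation in \eqref{proj},
\[
\dot\Phi=\int(w-AG\mu-c^0)\cdot\dot\mu=\sum_t(c^t-c^0)\cdot\int\beta_t\dot\mu+\sum_tb_t\cdot\int Z_t(\one\cdot\dot\mu).
\]
Differentiate the constraints in \eqref{proj}. Using $(c^t-c^0)_t\perp V$ and $\sum_t\dot\beta_t=0$, we obtain
\begin{equation}\label{dPhi}
\dot\Phi=2\pi\sum_t\dot s_t\,\zeta\cdot(c^t-c^0)-\sum_t\lambda_t\int\dot\beta_t(\one\cdot\mu)-\sum_tb_t\cdot\int\dot Z_t(\one\cdot\mu).
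\end{equation}
The integrals containing $\dot\beta_t$ are $O_*$. On the support of $Z_t$ we have $\dot z_t=-\dot p_t+O(\eps_t)$, and $|\dot L_t|\le T^C$. Hence
\begin{equation}\label{Zdot}
\eps_t\dot Z_t=-\nabla Z(y)\,\dot p_t+O_* .
\end{equation}
Put $\hat b_t=D(\sigma^t)b_t/\eps_t$. By \eqref{D}, \eqref{close} and $\sum_t\dot s_t=0$,
\begin{equation}\label{dPhi2}
\dot\Phi=2\pi(\one\cdot\zeta)\sum_t\lambda_t\dot s_t+\sum_t\hat b_t\cdot\dot p_t+o(1)\big(|\lambda|+|\hat b|\big).
\end{equation}
The terms with $\lambda$ occur only in case (b), where $\one\cdot\zeta>0$. Taking $(\dot p,\dot s)$ parallel to $(\hat b,\lambda)$ shows that $\nabla\Phi=0$ forces $b=0$ and $\lambda=0$.

{\bf Step 2. The limits of the multipliers.} It suffices to argue along sequences on which $(p,s)$ converges. Apply \eqref{poh} with $\psi=\sum_l\beta_lc^l+\sum_l(b_l\cdot Z_l)\one$ and with $X$ as in Lemma \ref{force}. The functions $\beta_l$ are constant on the support of $X$. So $\int\mu\cdot X\psi=\hat b_t\cdot a+o(|\hat b_t|)$, and
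\[
\hat b_t=-2\pi\nabla_{p_t}\mathcal F+o(1).
\]
In case (b) we have $\partial_{\sigma^t}F=H^t$, so $\partial_{s_t}\mathcal F=\zeta\cdot(H^t-I(\sigma_0^t))$. By \eqref{zB} and \eqref{close}, the first sum in \eqref{dPhi} equals $-2\pi\sum_t\dot s_t\,\partial_{s_t}\mathcal F+o(1)$. In particular $\hat b$ and $\lambda$ are bounded, and \eqref{dPhi2} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{exist}

\begin{lemma}\label{proper}
Suppose that $\sigma^t\cdot A\sigma^l>0$ for all $t,l$. Then $F(p,\bs)\to+\infty$ and $|\nabla_pF(p,\bs)|\to\infty$ as $p$ leaves the compact subsets of $\CN$, locally uniformly in $\bs$ and in $h\in C^1$.
\end{lemma}

\begin{proof}
The first claim holds because $G$ is bounded below and tends to $+\infty$ at the diagonal. For the second, pass to a subsequence converging in $M^N$. Suppose that exactly the points $p_t$ with $t\in J$, $|J|\ge2$, tend to the origin of a chart, and let $x_t$ be their coordinates. Up to a function with bounded gradient in these variables, $F$ equals $-\frac12\sum\sigma^t\cdot A\sigma^l\ln|x_t-x_l|$, summed over distinct $t,l\in J$. So the derivative of $F$ along $\sum_{t\in J}x_t\cdot\partial_{x_t}$ tends to a negative number, while this vector field tends to zero.
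\end{proof}

{\bf Step 1. Stable critical sets.} Let $\mathcal K$ be a stable critical set of $\mathcal F$. By Proposition \ref{reduced}, $\Phi$ has critical points whose distance to $\mathcal K$ tends to zero. They give solutions of \eqref{main}, and these form an $N$-bubble family by \eqref{close}.

Cases (a) and (b) prove Theorem \ref{T1}(1) and the converse part of Theorem \ref{T3}(1). Case (c) proves Theorem \ref{T2}(2). By Lemma \ref{proper}, the global minimizers of $F$ form a non-empty compact set, which is stable. This proves the unconditional statement of Theorem \ref{T1}.

{\bf Step 2. Multiplicity.} Let $\Theta=\{0\}$, and work on $\CN$ modulo permutations. The critical set of $F$ is compact. Carry out the reduction on a smoothly bounded, relatively compact neighborhood $U$ of it. After adding a constant on each component of $U$, the function $\Psi=-\Phi/2\pi$ tends to $F$ in $C^1(U)$.

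Choose $\varphi\in C_c^\infty(U)$ equal to $1$ near the critical set. The function $F+\varphi(\Psi-F)$ is proper and bounded below, so it has at least $\operatorname{cat}_N(M)$ critical points. For large $T$ they lie in the interior of $\{\varphi=1\}$. They are therefore critical points of $\Phi$.

It remains to check that different configurations give different solutions. Suppose that, along a sequence, $p$ and $p'$ give the same $\mu$. By \eqref{close}, the maximum of $\mu_1$ near $p_t$ is $(1+o(1))\eps_t^{-2}$, and it is attained within $o(\eps_t)$ of $p_t$. After relabeling, $\eps_t'/\eps_t\to1$ and $\dist(p_t,p_t')=o(\eps_t)$. Move along the geodesic from $p$ to $p'$, keeping $\mu$ fixed. Along it each $L_t$ changes by $o(1)$. By \eqref{Zdot}, the derivative of $\int Z_t(\one\cdot\mu)$ is
\[
-\eps_t^{-1}\big(D(\sigma^*)\dot p_t+o(|\dot p|)\big).
\]
This integral vanishes at both ends. Hence $\dist(p,p')=o(\dist(p,p'))$, and $p=p'$.

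This proves Theorem \ref{T1}(2). The same argument applies in case (c) if $Q<0$ at all critical points of $F$. \qed

\subsection{Necessary Conditions for Blowup}

We prove Theorem \ref{T2}(1) and the first assertion of Theorem \ref{T3}(1). Consider an $N$-bubble sequence with $\rho^k\to\rho^*$, and omit $k$ where no confusion can arise. Write $\mu=he^w$, so that $w=c+AG\mu$ with $c\in\R^n$. The charts are now centered at $p_t^k$, and $2\pi\sigma^{t,k}=\int_{|z_t|<\delta}\mu$. Let $T=\min_tL_t$, and fix $\tau\in(0,1/4)$ with $\nu(\sigma^t)>4\tau\one$ for all $t$. By \eqref{poh} and Lemma \ref{force}, $\nabla_pF(p,\bs)=0$.

{\bf Step 1. Decay.} We follow the method of Brezis and Merle \cite{BM}. Write $\mu\,dv_g=\tilde\mu(y)\,dy$ on $|z_t|<6\delta$. For $|z_t|\le4\delta$,
\[
\ln\tilde\mu(y)=\frac1{2\pi}\int\ln\frac{|y'|}{|y-y'|}\,A\tilde\mu(y')\,dy'+O(1).
\]
Fix a large $R$. For large $k$ we have $\frac1{2\pi}\int_{|y|<R}A\tilde\mu>(2+4\tau)\one$, and the mass of $\tilde\mu$ in $|y|>R$ is as small as we wish. If $|y-y'|\ge|y|/2$, then $|y'|\le3|y-y'|$. Hence, for $|y|\ge2R$,
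\[
\ln\tilde\mu_i(y)\le-(2+4\tau)\ln|y|+C+\Sigma(y),\qquad\Sigma(y)=C_0\int_{|y-y'|<|y|/2}\ln\frac{|y|}{|y-y'|}\ \one\cdot\tilde\mu(y')\,dy',
\]
where $C_0$ depends only on $A$.

If the total mass in $|y|>R$ is at most $1/(2C_0)$, Jensen's inequality bounds $e^{2\Sigma(y)}$ by an average in $y'$ of $\max\{1,|y|/|y-y'|\}$. The mean of $|\tilde\mu|^2$ over $r/2<|y|<3r/2$ is therefore at most $Cr^{-4-8\tau}$, for $4R\le r\le2\delta/\eps_t$. By the Cauchy--Schwarz inequality, $\Sigma\le C$ on $|y|=r$. Thus
\begin{equation}\label{decay}
|\tilde\mu(y)|\le C\ly^{-2-4\tau}\qquad\text{for }|z_t|\le2\delta .
\end{equation}
Since $G$ is bounded below, $w_i\ge c_i-C$. Then \eqref{decay} at $|z_t|=\delta$ gives $e^{c_i}=O_*$. The mass of $\mu$ outside the disks $|z_t|<\delta/2$ tends to zero. So Jensen's inequality also bounds the integral of $e^{w-c}$ outside the disks $|z_t|<\delta$. It follows that
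\begin{equation}\label{tail}
\int_M\dist(x,\{p_1^k,\dots,p_N^k\})\,\mu=O_*,\qquad\bar\sigma^k:=\frac1N\sum_t\sigma^{t,k}=\frac{\rho^k}{2\pi N}+O_* .
\end{equation}

{\bf Step 2. Matching.} Evaluate $w=c+AG\mu$ at $p_t^k$. By \eqref{decay}, dominated convergence and \eqref{int},
\begin{equation}\label{match}
L_t\,\nu(\sigma^{t,k})=I(\sigma^t)-H^t(p,\bs)-c+o(1).
\end{equation}
Thus the $L_t$ are comparable and the vectors $\nu(\sigma^t)$ are positively proportional. Their mean is $\nu^*$. So $\nu(\sigma^t)=\theta_t\nu^*$ with $\theta_t=1+s_t>0$ and $\sum_ts_t=0$. This means that $\sigma^t=\sigma^*+s_t\zeta$, and \eqref{match} gives $L_t/L_l\to\theta_l/\theta_t$.

Next apply \eqref{poh} with $X=\chi_t\,z\cdot\partial_z$. On $|z|,|z'|\le\delta$ we have $\operatorname{div}X=2+O(|z|)$, and the kernel is $-\frac1{2\pi}+O(|z|+|z'|)$. The kernel is $O(|z|)$ when $x'$ is near another blowup point. By \eqref{tail},
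\begin{equation}\label{lam}
\pi\Lambda(\sigma^{t,k})=O_* .
\end{equation}

{\bf Step 3. The case $\kappa\ne0$.} By \eqref{alg}, $4\kappa\theta_t^2=4\kappa$. So $\sigma^t=\sigma^*$. Let $L$ be the mean of the $L_t$, and put
\[
\ell_t=L_t-L,\qquad\hat\eta^t=L(\sigma^{t,k}-\bar\sigma^k),\qquad r_k=1+\sum_t\big(|\ell_t|+|\hat\eta^t|\big).
\]
Subtracting from \eqref{match} its mean over $t$ gives
\[
A\hat\eta^t+\ell_t\nu^*=\bar H-H^t(p)+o(r_k).
\]
Also $\Lambda(\sigma^{t,k})-\Lambda(\sigma^{l,k})=-2(\nu^*+o(1))\cdot(\sigma^{t,k}-\sigma^{l,k})$. With \eqref{lam} and $\sum_l\hat\eta^l=0$, this gives $\nu^*\cdot\hat\eta^t=o(r_k)$.

The map $(\eta,\ell)\mapsto(A\eta+\ell\nu^*,\nu^*\cdot\eta)$ is invertible because $\kappa\ne0$. Hence $r_k$ is bounded and $\hat\eta^t\to\eta^t(p)$. Now \eqref{var}, \eqref{tail} and \eqref{lam} give $L^2\Lambda(\rho^k/2\pi N)\to Q(p)$.

{\bf Step 4. The case $\kappa=0$.} Put $\xi^t=L_t\,\nu(\sigma^{t,k})$. By \eqref{alg} and \eqref{lam}, $\xi^t\cdot A^{-1}\xi^t=O_*$. Therefore $(\xi^t-\xi^l)\cdot A^{-1}(\xi^t+\xi^l)=O_*$. Divide by $L_t$ and use \eqref{match}. In the limit, $\zeta\cdot(I(\sigma^t)-H^t(p,\bs))$ is independent of $t$. This is the equation $\nabla_s\mathcal F=0$ on $\Theta$. \qed

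\subsection{Proofs of Theorems \ref{T2}(3) and \ref{T3}(2)}

In the next lemma $\sigma^*$ may be any non-zero vector with $\sigma^*\ge0$ and $\Lambda(\sigma^*)=0$.

\begin{lemma}\label{generic}
Let $N\ge2$, and let $\ell\in\R^n\setminus\R\sigma^*$. For $h$ in a $C^1$-open and dense set, $\ell\cdot(H^1(p)-H^2(p))\ne0$ at every critical point $p$ of $F$. For each $R$ there is a smooth $h$ such that this quantity exceeds $R$ in absolute value at every critical point.
\end{lemma}

\begin{proof}
By Lemma \ref{proper}, the critical points stay in a compact set under small $C^1$ perturbations of $h$. This gives openness.

Now start from a smooth $h$. Choose finitely many smooth functions $\varphi_j$ such that the differentials of $p\mapsto\sum_t\varphi_j(p_t)$ span the cotangent spaces over that compact set. Replace $\ln h$ by $\ln h+\sum_ja_j\varphi_j\one$. By Sard's theorem, $F$ is a Morse function for almost every small $(a_j)$. It then has finitely many critical points.

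Let $\varphi$ be smooth and injective on the finite set of points of $M$ that occur in them. Choose $\xi\in\R^n$ with $\sigma^*\cdot\xi=0$ and $\ell\cdot\xi=1$. Adding $a\varphi\xi$ to $\ln h$ leaves $F$ unchanged and adds $a(\varphi(p_1)-\varphi(p_2))$ to $\ell\cdot(H^1-H^2)$. Small $a\ne0$ gives density, and large $a$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(3)]
Under $\mathcal H_2$ we have $n\ge2$. The vector $A^{-1}\one$ is non-negative and non-zero, so $\kappa>0$.

Let $\lambda_1$ be the Perron eigenvalue of $A$. It is simple and has a positive eigenvector. Since $A^{-1}+C\,\mathrm{Id}$ has non-negative entries for large $C$, this eigenvector belongs to the largest eigenvalue of $A^{-1}$. Another positive eigenvalue of $A$ would give an eigenvalue of $A^{-1}$ larger than $1/\lambda_1$. So $A$ has exactly one positive eigenvalue.

As $\zeta\cdot A\zeta=4\kappa>0$, the form $A$ is negative definite on the $A$-orthogonal complement of $\zeta$, which is $(\nu^*)^\perp$. Hence $Q\le0$, with equality exactly when \eqref{C} holds. Apply Lemma \ref{generic} with $0\ne\ell\perp\nu^*$. It gives an open dense set of $h$ for which $Q<0$ at all critical points. The multiplicity follows from Step 2 of Subsection \ref{exist}.
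\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
If $s=0$ occurs, Theorem \ref{T3}(1) gives $\nabla F(p)=0$ and $\zeta\cdot(H^1-H^2)=0$. Since $\nu^*\cdot\zeta=0<\nu^*\cdot\sigma^*$, Lemma \ref{generic} applies with $\ell=\zeta$. It excludes this for an open dense set of $h$.

Now let $(p,s)$ be given, and put $\sigma^t=\sigma^*+s_t\zeta$. The vectors $\sigma^t$ and $\zeta$ are independent, so the jets of $\sigma^t\cdot\ln h$ and $\zeta\cdot\ln h$ at $p_t$ can be prescribed freely. Choose the gradient of the first and the value of the second so that $(p,s)$ is a critical point of $\mathcal F$. Let the Hessian of the first be $a\,\mathrm{Id}$ and the gradient of the second be $a\,e_t$, with $|e_t|=1$. As $a\to\infty$, the Hessian of $\mathcal F$ divided by $a$ tends to the non-degenerate form
\[
\sum_t\big(|\dot p_t+\dot s_te_t|^2-\dot s_t^2\big).
\]
So $(p,s)$ is stable for large $a$, and Theorem \ref{T3}(1) applies.
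\end{proof}

\subsection{Proof of Theorem \ref{T3}(3)}

The matrix \eqref{exA} has determinant $-75$, and $A^{-1}\one=\frac15(2,-3,1)$. So it satisfies $\mathcal H_1$ and $\kappa=0$. Consider
\[
\sigma(d)=(1-d,\ 2-16d,\ 2d),\qquad\ell=(1,16,-2).
\]
Then $\nu(\sigma(d))=(1-5d)(4,1,10)$, $A\ell=5(4,1,10)$ and $\Lambda(\sigma(d))=0$. As $d\to0^+$,
\begin{gather*}
\Lambda_{\{1\}}\sim4d,\qquad\Lambda_{\{3\}}\sim8d,\qquad\Lambda_{\{1,3\}}\sim12d,\qquad\Lambda_{\{1,2\}}\sim40d,\\
\Lambda_{\{2\}}\to4,\qquad\Lambda_{\{2,3\}}\to4 .
\end{gather*}
Hence $\sigma(d)\in\Pi$ for small $d>0$.

\begin{lemma}\label{bounded}
The function $\ell\cdot I(\sigma(d))$ is bounded as $d\to0^+$.
\end{lemma}

\begin{proof}
All constants below are independent of $d$, and $\asymp$ means that the ratio lies between two positive constants. Equation \eqref{ode} reads
\[
(\ln f_1)'=2-4S_1-S_2,\quad(\ln f_2)'=2-S_1-S_2-6S_3,\quad(\ln f_3)'=2-6S_2-23S_3 .
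\]
In particular these derivatives are bounded. A translation in $x$ changes $I$ by a multiple of $\nu$, and $\ell\cdot\nu=0$. So we may assume that $S_2(0)=1/2$. The identity $\int f_1'=0$ gives
\begin{equation}\label{f1S2}
\int_\R f_1S_2=2d(1-d).
\end{equation}

{\bf Step 1. The half-line $x\ge0$.} By \eqref{f1S2}, $\int_0^\infty f_1\le4d$. Thus $(\ln f_2)'=1-S_2+O(d)$ for $x\ge0$. Integrating $f_2'$ from $x$ to $\infty$ gives
\[
S_2'=f_2=\tfrac12S_2(2-S_2)+O(d).
\]
So $f_2(0)\asymp1$, and $S_2(R)\ge3/2$ for a fixed $R$. All three derivatives $(\ln f_i)'$ are then at most $-1/3$ for $x\ge R$. Consequently $|\sigma-S|\le Ce^{-x/3}$ for $x\ge0$, and
\begin{equation}\label{If}
I=\ln f(0)+\int_0^\infty A(\sigma-S)=\ln f(0)+O(1).
\end{equation}

{\bf Step 2. The third component.} For $x\le0$ we have $1/3\le(\ln f_2)'\le2$. So $S_2\asymp f_2\le Ce^{x/3}$ there. Hence $(\ln f_3)'\ge1$ for $x\le-R'$, with $R'$ fixed, while $(\ln f_3)'\le-1$ for $x\ge0$. It follows that $f_3(0)\asymp\int f_3=2d$, and that $S_3\le Ce^x$ for $x\le0$.

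{\bf Step 3. The first component.} Define $x_0<0$ by $S_1(x_0)=3/4$. For $x\ge x_0$ we have $-C\le(\ln f_1)'\le-1$. Therefore $f_1(x_0)\asymp1$ and $\sigma_1-S_1\le Ce^{x_0-x}$. The functions $\sigma_1-S_1$, $S_2$ and $S_3$ thus have bounded integrals over $[x_0,0]$. On this interval,
\[
f_1\asymp e^{-(2-4d)(x-x_0)},\qquad S_2\asymp f_2\asymp e^{(1+d)x}.
\]
The parts of the integral in \eqref{f1S2} over $(-\infty,x_0]$, $[x_0,0]$ and $[0,\infty)$ are each at most $Ce^{(1+d)x_0}$. The whole integral is at least $(\sigma_1-3/4)S_2(x_0)$. So $d\asymp e^{(1+d)x_0}$. This gives $x_0=\ln d+O(1)$ and $f_1(0)\asymp d^2$.

By \eqref{If}, $I=(2\ln d,\,0,\,\ln d)+O(1)$. Hence $\ell\cdot I=O(1)$.
\end{proof}

Let $C_1$ bound $|\ell\cdot I(\sigma(d))|$ for small $d$. Apply Lemma \ref{generic} to the vector $\sigma(0)$. It gives a smooth $h$ such that, with all masses equal to $\sigma(0)$, we have $|\ell\cdot(H^1-H^2)|>2C_1$ at every critical point of $F$.

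Suppose that, for this $h$ and arbitrarily small $d>0$, some $N$-bubble sequence has $\rho^k\to2\pi N\sigma(d)$. By Theorem \ref{T3}(1), its masses are $\sigma^t=\sigma(d_t)$ with $\sum_td_t=Nd$. Each $d_t$ is positive because $\sigma_3^t>0$. Its limit configuration $p$ satisfies $\nabla_pF(p,\bs)=0$ and
\[
|\ell\cdot(H^1-H^2)(p,\bs)|=|\ell\cdot(I(\sigma^1)-I(\sigma^2))|\le2C_1 .
\]
Let $d\to0$. Then every $\sigma^t\to\sigma(0)$, and by Lemma \ref{proper} a subsequence of these configurations converges in $\CN$. The limit contradicts the choice of $h$. So $\sigma^*=\sigma(d)$ has the required property for all small $d>0$. \qed

\appendix

\section{Invertibility of the Linearized Operator}

Let $\mathbb X$ be the space of continuous $\phi:\R^2\to\R^n$ with $\|\phi\|_{\mathbb X}=\sup\ly^{-\tau}|\phi|<\infty$. Let $\sigma$ range over a compact subset of $\Pi$ on which $\nu>4\tau\one$, and put $K_\sigma\phi=A\,G_0*(e^v\phi)$. We have
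\[
|K_\sigma\phi|\le C\ln(2+|y|)\,\|\phi\|_{\mathbb X},\qquad|\nabla K_\sigma\phi|\le C\|\phi\|_{\mathbb X}.
\]
So $K_\sigma$ is compact on $\mathbb X$. It depends continuously on $\sigma$ in norm.

For $\dot\sigma\in T_\sigma\Pi$ and $\dot L\in\R$, let $\phi_{\dot\sigma,\dot L}=\partial_\sigma v\,\dot\sigma+\dot L(y\cdot\nabla v+2\,\one)$. Differentiating \eqref{int} and its dilates gives
\begin{equation}\label{modes}
\phi_{\dot\sigma,\dot L}-K_\sigma\phi_{\dot\sigma,\dot L}=I'(\sigma)\dot\sigma-\dot L\,\nu(\sigma),\qquad\int e^v\phi_{\dot\sigma,\dot L}=2\pi\dot\sigma .
\end{equation}
By Subsection \ref{limit}, $(\dot\sigma,\dot L)\mapsto\phi_{\dot\sigma,\dot L}(0)$ is an isomorphism onto $\R^n$.

\begin{lemma}\label{local}
Suppose that $\phi-K_\sigma\phi=d+(b\cdot Z)\one+\psi$, with $\phi,\psi\in\mathbb X$, $d\in\R^n$ and $b\in\R^2$. Then there is $(\dot\sigma,\dot L)$ such that
\[
\|\phi-\phi_{\dot\sigma,\dot L}\|_{\mathbb X}+|d-I'(\sigma)\dot\sigma+\dot L\,\nu(\sigma)|+|b|\le C\Big(\|\psi\|_{\mathbb X}+\Big|\int Z\,e^v\cdot\phi\Big|\Big).
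\]
\end{lemma}

\begin{proof}
The operator
\[
(\phi,d,b)\mapsto\Big(\phi-K_\sigma\phi-d-(b\cdot Z)\one,\ \ \phi(0),\ \ \int Z\,e^v\cdot\phi\Big)
\]
is a compact perturbation of the identity on $\mathbb X\times\R^n\times\R^2$. Let $(\phi,d,b)$ be in its kernel. Integrate the first equation against $e^v\partial_{y_k}v$. Since $A$ is symmetric and $K_\sigma\partial_{y_k}v=\partial_{y_k}v$, we get $D(\sigma)b=0$. So $b=0$, and $\phi$ solves the linearized system.

By Lemma \ref{kernel}(1), $\phi$ is a radial solution plus $a\cdot\nabla v$. The radial part vanishes because $\phi(0)=0$. The last condition and \eqref{D} give $a=0$. Thus $\phi=0$ and $d=0$.

The operator is therefore invertible, uniformly in $\sigma$. Apply this to $\phi-\phi_{\dot\sigma,\dot L}$, where $\phi_{\dot\sigma,\dot L}(0)=\phi(0)$.
\end{proof}

\begin{theorem}\label{inv}
For the parameters of Lemma \ref{param} and large $T$, the operator $\mathcal L$ in \eqref{L} is invertible, and $\|\mathcal L^{-1}\|\le T^C$.
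\end{theorem}

\begin{proof}
Since $\mathcal L$ is a compact perturbation of the identity, an a priori estimate suffices. Put
\[
\mathcal N=\|\phi\|_\infty+|\mathbf d|+|b|,\qquad\mathcal R=\|\mathcal L(\phi,\mathbf d,b)\|+e^{-\alpha T}\mathcal N,
\]
with $\alpha>0$ small.

{\bf Step 1. The equation near each bubble.} With $\phi^t$ and $q^t$ as in \eqref{green}, define $\psi^t$ by
\[
\phi^t-K_{\sigma^t}\phi^t=\hat d^t+(b_t\cdot Z)\one+\psi^t,\qquad\hat d^t=d^t+\frac{L_t}{2\pi}Aq^t+\sum_lG_{tl}Aq^l .
\]
For $|y|\le\delta/\eps_t$, formula \eqref{green} and the bound $|z|\le\eps_t^\tau\ly^\tau$ give $|\psi^t|\le C\mathcal R\ly^\tau$. For $|y|\ge\delta/\eps_t$, every term is at most
\[
C(T+\ln|y|)\,\mathcal N\le CT\eps_t^\tau\ly^\tau\mathcal N .
\]
Hence $\|\psi^t\|_{\mathbb X}\le C\mathcal R$. Also $\int Z\,e^{v^t}\cdot\phi^t=\int Z_t\,\mu^0\cdot\phi=O(\mathcal R)$. Lemma \ref{local} and \eqref{modes} provide $(\dot\sigma^t,\dot L_t)$ with
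\begin{gather*}
\|\phi^t-\phi_{\dot\sigma^t,\dot L_t}\|_{\mathbb X}+|b_t|\le C\mathcal R,\\
q^t=2\pi\dot\sigma^t+O(\mathcal R),\qquad\hat d^t=I'(\sigma^t)\dot\sigma^t-\dot L_t\,\nu(\sigma^t)+O(\mathcal R).
\end{gather*}

{\bf Step 2. The radial modes.} Comparing with \eqref{Bdot}, we find $d^t=\dot B^t+O(T\mathcal R)$. Since $\mathbf d\in V^\perp$, this gives $\dist((\dot B^t)_t,V^\perp)\le CT\mathcal R$. Next, $\int\beta_t\mu^0\phi=q^t+O(\mathcal R)$, so the second entry of $\mathcal L$ gives $\dist(\dot\bs,V)\le C\mathcal R$. By \eqref{lin}, $|\dot\bs|+|\dot{\mathbf L}|\le T^C\mathcal R$. Therefore
\[
\sum_t\|\phi^t\|_{\mathbb X}+|\mathbf d|+|b|\le T^C\mathcal R .
\]

{\bf Step 3. Conclusion.} We have $|\mu^0\phi|\le C\varpi\sum_t\|\phi^t\|_{\mathbb X}$. By \eqref{weight} and the first entry of $\mathcal L$, it follows that $\|\phi\|_\infty\le T^C\mathcal R$. Thus
\[
\mathcal N\le T^C\|\mathcal L(\phi,\mathbf d,b)\|+T^Ce^{-\alpha T}\mathcal N,
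\]
and the last term is absorbed for large $T$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AFHZ1} M. Ahmedou, J. Fey, Z. Hu, L. Zhang, Liouville systems I: Blow-up analysis and orthogonal decomposition, arXiv:2611.07857.
\bibitem{AFHZ2} M. Ahmedou, J. Fey, Z. Hu, L. Zhang, Liouville systems II: Critical points at infinity in the resonant case, arXiv:2611.29595.
\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{CLZ} Z. Cheng, H. Li, L. Zhang, Construction of blowup solutions for Liouville systems, arXiv:2503.07467.
\bibitem{CLZ2} Z. Cheng, H. Li, L. Zhang, Local uniqueness and non-degeneracy of blowup solutions for regular Liouville systems, arXiv:2509.09781.
\bibitem{CSW} M. Chipot, I. Shafrir, G. Wolansky, On the solutions of Liouville systems, J. Differential Equations 140 (1997), 59--105.
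\bibitem{DKM} M. del Pino, M. Kowalczyk, M. Musso, Singular limits in Liouville-type equations, Calc. Var. Partial Differential Equations 24 (2005), 47--81.
\bibitem{EF} P. Esposito, P. Figueroa, Singular mean field equations on compact Riemann surfaces, Nonlinear Anal. 111 (2014), 33--65.
\bibitem{EGP} P. Esposito, M. Grossi, A. Pistoia, On the existence of blowing-up solutions for a mean field equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 227--257.
\bibitem{GZ} Y. Gu, L. Zhang, Structure of bubbling solutions of Liouville systems with negative singular sources, arXiv:2112.10031.
\bibitem{Huang} H.-Y. Huang, Existence of bubbling solutions for the Liouville system in a torus, Calc. Var. Partial Differential Equations 58 (2019).
\bibitem{HZ} H.-Y. Huang, L. Zhang, On Liouville systems at critical parameters, Part 2: Multiple bubbles, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2101.08115.
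\bibitem{LZ10} C.-S. Lin, L. Zhang, Profile of bubbling solutions to a Liouville system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 117--143.
\bibitem{LZ11} C.-S. Lin, L. Zhang, A topological degree counting for some Liouville systems of mean field type, Comm. Pure Appl. Math. 64 (2011), 556--590; arXiv:1009.0259.
\bibitem{LZ13} C.-S. Lin, L. Zhang, On Liouville systems at critical parameters, Part 1: One bubble, J. Funct. Anal. 264 (2013), 2584--2636.
\bibitem{SS} T. Senba, T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, Adv. Differential Equations 6 (2001), 21--50.
\end{thebibliography}

\end{document}
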